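\documentclass[12pt,twoside,a4paper]{amsart}
\usepackage{amssymb}

\def\dbar{\bar\partial}
\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\Ok{{\mathcal O}}
\def\J{{\mathcal J}}
\def\A{{\mathcal A}}
\def\cS{{\mathcal S}}
\def\cT{{\mathcal T}}
\def\m{{\mathfrak m}}
\def\p{{\mathfrak p}}
\def\1{\mathbf 1}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{preremark}{Remark}
\newtheorem{preex}{Example}
\newenvironment{remark}{\begin{preremark}}{\qed\end{preremark}}
\newenvironment{ex}{\begin{preex}}{\qed\end{preex}}
\numberwithin{equation}{section}

\begin{document}

\title[Residue currents of arbitrary monomial ideals]
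{Residue currents of multigraded resolutions of arbitrary monomial ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A Hermitian free resolution of an ideal gives rise to a residue current $R$
that has the ideal as its annihilator. We give a closed formula for $R$ for
every monomial ideal and every multigraded free resolution, in particular for
every cellular resolution. The coefficients are rational functions built from
minors of the cellular boundary maps. The description extends to all torus
invariant metrics, and an example shows that without invariance the
coefficients can be transcendental.
\end{abstract}

\maketitle

\section{Introduction}

By the duality theorem of Dickenstein and Sessa, \cite{DS}, and Passare,
\cite{P}, the ideal generated by a regular sequence of holomorphic functions is
the annihilator of its Coleff-Herrera product, \cite{CH}. Andersson and Wulcan,
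\cite{AW}, found a substitute for this product for an arbitrary ideal $J$. It is
a vector-valued current $R$ with $\ann R=J$, made from a free resolution and a
choice of Hermitian metrics. In \cite{AW2} they split it into currents $R^\p$,
one for each associated prime $\p$, whose annihilators form a primary
decomposition of $J$.

Even when the resolution is explicit, $R$ is hard to compute. Wulcan, \cite{W},
studied the cellular resolutions of Bayer and Sturmfels, \cite{BS}, of a
monomial ideal $M$. She showed that each entry of $R^\p$ is a monomial
Coleff-Herrera product times an undetermined coefficient. Her main result,
Theorem~5.3 in \cite{W}, tells which coefficients are nonzero when $M$ is
generic; she also settled this for minimal cellular resolutions of Artinian
ideals. Later L\"ark\"ang and Wulcan, \cite[Theorem~5.1]{LW}, proved that the
coefficients are $\pm1$ if $M$ is Artinian and the cell complex subdivides a
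simplex compatibly with the labels, as the hull complex does. Their tool is
L\"ark\"ang's comparison formula, \cite{L}, which takes the form of a
transformation law for Cohen-Macaulay ideals and resolutions of minimal length.
Non-Artinian ideals are discussed in Section~7 of \cite{LW}, but as far as we
know no general formula has been found for resolutions that are too long, for
embedded primes, or for the components of $R^\p$ of degree above the codimension
of $\p$.

Our main result, Theorem~\ref{main}, gives all of $R$, with no assumption on the
monomial ideal $M$ and for any $\Z^n$-graded free resolution. As in \cite{W},
the metric is the trivial one. The result is stated in terms of a finite
dimensional chain complex, which for a cellular resolution is the chain complex
of the cells. Each irreducible component of $M$ determines a relative homology
class. We take the harmonic representative of this class and correct it by a
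finite geometric series. This gives the part of $R^\p$ of lowest degree, and the
other parts are obtained by differentiation and linear algebra.

We begin with Artinian ideals in Section~\ref{artinian}. There the coefficients
form a relative cycle, which Theorem~\ref{artin} singles out in its homology
class by an orthogonality condition. In Example~\ref{taylor} we use this to
answer a question left open in Example~2 of \cite{W}. General ideals are treated
in Section~\ref{general}. Besides the main theorem we prove there that
$\ann R^\p$ is always the intersection of the $\p$-primary irreducible
components of $M$, and that for generic $M$ the coefficients in \cite{W} are
just principal values of Laurent monomials.

It is natural to ask for an algebraic formula that is valid for every Hermitian
resolution of $M$. Proposition~\ref{invariant} gives one for all torus invariant
metrics, and Proposition~\ref{anymetric} gives one for all resolutions and
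metrics if $M$ has no embedded primes. In general there is none. In
Section~\ref{metrics} we exhibit a minimal resolution of
$(z_1^2,z_1z_2,z_1z_3)$, defined over $\Z$ and with the trivial metric, for
which $1-\log 2$ is a coefficient of $R$.

The analysis is contained in Proposition~\ref{key}, which is proved in
Section~\ref{proofof} and is not restricted to monomial ideals. The point is
that $R$ satisfies an equation involving the pointwise Laplacian of the
resolution, and that this equation, unlike the usual relation $\nabla R=0$,
survives restriction to a subvariety. To normalize its solution we use the
argument behind L\"ark\"ang's comparison formula. The linear algebra is an
instance of the homological perturbation lemma, see \cite{Cr}. Moore-Penrose
inverses have been used in a similar way by Eagon, Miller and Ordog,
\cite{EMO}, and Tchernev, \cite{T}, to construct canonical minimal resolutions,
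and the idea of expanding them in minors is taken from \cite{EMO}.

\section{Preliminaries and background}\label{prelim}

\subsection*{Residue currents}
A \emph{Hermitian resolution} of an ideal sheaf $\J$, with zero set $Z$ of
positive codimension in an open subset of $\C^n$, is a finite complex
$\cdots\to E_1\to E_0$ of Hermitian holomorphic vector bundles whose sheaf
complex resolves $\Ok/\J$. Here $E_0$ is the trivial line bundle. We write
$E=\bigoplus E_k$, and $f=\sum f_k$ for the differential. Forms are put to the
left of sections, and endomorphisms of odd degree anticommute with forms of odd
degree. Then $\nabla=f-\dbar$ has square zero.

Outside $Z$ let $\sigma$ be the minimal, or Moore-Penrose, inverse of $f$, and
let $u=\sum_{j\ge0}\sigma(\dbar\sigma)^j$. Let $\chi$ be a smooth function on
$[0,\infty)$ that is $0$ near $0$ and $1$ near $\infty$, and let $F$ be a
holomorphic tuple that defines $Z$. The currents of \cite{AW} are
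\begin{equation}\label{defR}
U=\lim_{\epsilon\to0}\chi(|F|^2/\epsilon)\,u,\qquad
R=\lim_{\epsilon\to0}\dbar\chi(|F|^2/\epsilon)\wedge u,
\end{equation}
see also \cite[Section~2]{L}. They satisfy $\nabla\circ U+U\circ\nabla=I-R$,
and $R$ vanishes on $E_k$ for $k\ge1$, \cite[Theorem~3.1]{AW}. We identify $R$
with its value on $1\in E_0$. Thus $R=\sum R_k$, where $R_k$ is an $E_k$-valued
$(0,k)$-current, and $\nabla R=0$.

We need the following facts about \emph{pseudomeromorphic} currents. The first
three are from \cite[Sections~2 and~3]{AW2}; for the last one see \cite{AW3} or
\cite[Section~2]{L}.
\begin{enumerate}
\item[(P1)] The class is preserved by $\dbar$ and by multiplication by smooth
forms. There are restrictions $T\mapsto\1_YT$ to constructible sets $Y$, which
are additive in $Y$, satisfy $\1_{Y\cap Y'}=\1_Y\1_{Y'}$, and commute with
multiplication by smooth forms. If $g$ is a holomorphic tuple, then
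$\1_{\{g\neq0\}}T=\lim\chi(|g|^2/\epsilon)T$.
\item[(P2)] If $g$ is holomorphic and vanishes on the support of $T$, then
$\bar gT=0$ and $d\bar g\wedge T=0$.
\item[(P3)] If $T$ has bidegree $(0,k)$ and support on a variety of codimension
greater than $k$, then $T=0$.
\item[(P4)] The forms $\sigma$ and $u$ extend as \emph{almost semi-meromorphic}
currents. Such currents are pseudomeromorphic, are determined by their
restrictions to dense Zariski open sets, and can be multiplied with each other.
If $Q$ is one of them and is smooth where $F\neq0$, then
$\lim\dbar\chi(|F|^2/\epsilon)\wedge Q$ exists and is pseudomeromorphic.
\end{enumerate}

Let $K=\{k_1<\dots<k_\ell\}$ be a nonempty subset of $\{1,\dots,n\}$. We write
$z=(\zeta,w)$, where $\zeta=(z_i)_{i\in K}$ and $w=(z_i)_{i\notin K}$, and set
\[
W_K=\{z_i\neq0\text{ for all }i\notin K\},\qquad O_K=W_K\cap\{\zeta=0\}.
\]
For $\alpha\in\Z^n$ we factor $z^\alpha=\zeta^\alpha w^\alpha$. Vectors are
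ordered componentwise, and $\1=(1,\dots,1)$. For $b\in\N^K$ or $b\in\N^n$ let
\[
\mu^b=\mu^b_K=\dbar\Big[\frac1{z_{k_\ell}^{b_{k_\ell}}}\Big]\wedge\dots\wedge
\dbar\Big[\frac1{z_{k_1}^{b_{k_1}}}\Big].
\]
This is $0$ if $b_i=0$ for some $i\in K$, and $\zeta^{b-b'}\mu^b=\mu^{b'}$ if
$b\ge b'\ge0$. For $b\ge\1$ the residue current of the Koszul complex of
$(z_i^{b_i})_{i\in K}$, with basis $\{\varepsilon_I\}_{I\subset K}$, is
$\mu^b\varepsilon_K$, see \cite[Theorem~4.1]{PTY}.

By (P2) and the structure theorem for distributions supported on a
submanifold, a pseudomeromorphic $(0,\ell)$-current with support on $O_K$ is
locally a finite sum
\begin{equation}\label{expansion}
\sum_{b\ge\1}g_b(w)\,\mu^b
\end{equation}
with uniquely determined distributions $g_b$. Pulling back by a rotation
$\zeta\mapsto\theta\zeta=(\theta_iz_i)_{i\in K}$, $|\theta_i|=1$, multiplies the
term with index $b$ by $\theta^{-b}$.

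\subsection*{Graded resolutions}
Let $M$ be a proper nonzero monomial ideal in $S=\C[z_1,\dots,z_n]$. By a
\emph{graded resolution} of $S/M$ we mean a finite free resolution $\F$ in which
$\F_k$ has a basis $\{e_\tau\}_{\tau\in X_k}$, with multidegrees
$\alpha_\tau\in\N^n$, such that $X_0=\{\emptyset\}$, $\alpha_\emptyset=0$,
$f_1(\F_1)=M$, and
\[
fe_\tau=\sum_{\tau'}s(\tau',\tau)\,z^{\alpha_\tau-\alpha_{\tau'}}e_{\tau'}.
\]
The $s(\tau',\tau)$ are complex numbers that vanish unless
$\alpha_{\tau'}\le\alpha_\tau$. For a \emph{cellular resolution}, \cite{BS},
$X_k$ is the set of $(k-1)$-dimensional faces of an oriented polyhedral complex
whose vertices are the minimal generators of $M$. Then $z^{\alpha_\tau}$ is the
least common multiple of the vertices of $\tau$, and $s$ is the incidence
function. The full simplex gives the Taylor resolution. We regard $\F$ as a
complex $E$ of trivial bundles over $\C^n$. The \emph{trivial metric} is the one
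in which the $e_\tau$ are orthonormal.

Let $C_k$ be the vector space with basis $X_k$, let $C=\bigoplus C_k$, and let
$\delta\tau=\sum s(\tau',\tau)\tau'$. From now on $K$ is fixed, and we often
omit it from the notation. The \emph{$K$-degree} of $\tau$ is
$(\alpha_{\tau,i})_{i\in K}$. We split
\[
\delta=\delta_0+\delta_1,
\]
where $\delta_0$ preserves the $K$-degree and $\delta_1$ strictly lowers it. For
$b\in\N^K$ let $C_{\le b}$ be spanned by the $\tau$ of $K$-degree at most $b$.

Setting $w=\1$ turns $M$ into an ideal $M_K$ in $S_K=\C[\zeta]$, and $\F$ into
a complex $\F_K$. The part of $\F_K$ of degree $b$ is $C_{\le b}$, which is also
the part of $\F$ of degree $(b,j,\dots,j)$ for large $j$. Hence $\F_K$ resolves
$S_K/M_K$, and $C_{\le b}$ is exact whenever $\zeta^b\in M_K$. It follows that
\begin{equation}\label{tor}
H_k(C,\delta_0)=\Tor_k^{S_K}(S_K/M_K,\C).
\end{equation}
This is zero for $k>\ell$. For any $S_K$-module, the Koszul complex identifies
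$\Tor_\ell(\,\cdot\,,\C)$ naturally with the socle, with degrees shifted by
$\1$. So $H_\ell(C,\delta_0)$ has dimension one in each $K$-degree that belongs
to
\[
\A_K=\{a\in\N^K:\ a\ge\1,\ \zeta^{a-\1}\notin M_K,\
z_i\zeta^{a-\1}\in M_K\text{ for all }i\in K\},
\]
and it vanishes in all other $K$-degrees. Note that no two distinct elements of
$\A_K$ are comparable. The ideals $\m^a=(z_i^{a_i})_{i\in K}$, $a\in\A_K$, are
the components with radical $\p_K=(z_i)_{i\in K}$ in the irredundant irreducible
decomposition of $M$, see \cite[Chapter~5]{MS}. In particular, $\p_K\in\Ass S/M$
if and only if $\A_K\neq\emptyset$.

Suppose that $p,b\in\N^K$, $b\ge\1$, and $z_i^{b_i}\zeta^p\in M_K$ for all
$i\in K$. For $I=\{i_1<i_2<\dots\}\subset K$ let $b_I$ be $b$ with the entries
outside $I$ replaced by $0$. Since $C_{\le p+b_I}$ is exact for
$I\neq\emptyset$, we can successively choose
$\xi(I)\in C_{|I|}\cap C_{\le p+b_I}$ so that $\xi(\emptyset)$ is the basis
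vector of $C_0$ and
\[
\delta\xi(I)=\sum_j(-1)^{j-1}\xi(I\setminus i_j).
\]
We call $\xi(K)$ a \emph{Koszul chain of type $(p,b)$}. The formula
\begin{equation}\label{Phi}
\Phi(\varepsilon_I)=\zeta^{p+b_I}\sum_\tau\xi(I)_\tau\,z^{-\alpha_\tau}e_\tau
\end{equation}
defines a holomorphic morphism on $W_K$ from the Koszul complex of
$(z_i^{b_i})_{i\in K}$ to $E$, with $\Phi(1)=\zeta^p$.

For $a\in\A_K$ let $\xi_a$ be a Koszul chain of type $(a-\1,\1)$. For $w=\1$
the morphism \eqref{Phi} then lifts the map $\C\to S_K/M_K$,
$1\mapsto\zeta^{a-\1}$. Thus the part of $\xi_a$ of $K$-degree $a$ is a
$\delta_0$-cycle, and its class is the generator of $H_\ell(C,\delta_0)$ in
degree $a$ that corresponds to the socle element $\zeta^{a-\1}$. In the Taylor
resolution one can take $\xi_a=[v_{k_1},\dots,v_{k_\ell}]$, where $v_i$ is any
generator that divides $z_i\zeta^{a-\1}$ after setting $w=\1$.

\subsection*{Harmonic chains}
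For $(0,w)\in O_K$ give $C$ the inner product in which the basis is orthogonal
and $|\tau|=|w^{\alpha_\tau}|^{-1}$. Then $\tau\mapsto w^{-\alpha_\tau}e_\tau$
is an isometric isomorphism from $(C,\delta_0)$ to the fiber of $(E,f)$ at
$(0,w)$, with the trivial metric. Let $\delta_0^*$ be the adjoint and $h$ the
Moore-Penrose inverse of $\delta_0$. Both preserve the $K$-degree. Put
\[
G=\sum_{j\ge0}(-h\delta_1)^jh,\qquad
\Pi=I-\delta G-G\delta,\qquad
L=\delta\delta_0^*+\delta_0^*\delta .
\]
The sum is finite. All these operators depend smoothly on $w$ and preserve each
$C_{\le b}$. For $a\in\A_K$ let $\eta_a$ be the \emph{harmonic} representative,
that is, the representative of least norm, of the generator of
$H_\ell(C,\delta_0)$ in degree $a$ that was just described.

Consider the pairs $\cS\subset X_{k-1}$, $\cT\subset X_k$ for which the
submatrix $(\delta_0)_{\cS\cT}$ of $\delta_0\colon C_k\to C_{k-1}$ is invertible
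and of maximal size. The submatrix $\delta_{\cS\cT}$ of $\delta$ is then
invertible as well, by triangularity. Let $G_{\cS\cT}\colon C_{k-1}\to C_k$ be
its inverse, padded with zeros. Let $\kappa_{\cS\cT}$ be the weights with sum
$1$ that are proportional to
\[
|\det(\delta_0)_{\cS\cT}|^2\prod_{\tau\in\cT}|w^{\alpha_\tau}|^2
\prod_{\tau\in\cS}|w^{\alpha_\tau}|^{-2}.
\]

\begin{lma}\label{linalg}
\textup{(a)} The map $\Pi$ is the projection onto $\ker L$ along $\im L$. It
commutes with $\delta$ and vanishes on $C_k$ for $k>\ell$. Moreover
$\ker G=\ker\delta_0^*\supset\im\Pi$ and $LG=\delta_0^*$.

\textup{(b)} For $a\in\A_K$ we have $\Pi\xi_a=\sum_{j\ge0}(-h\delta_1)^j\eta_a$.

\textup{(c)} On $C_{k-1}$ we have $G=\sum\kappa_{\cS\cT}\,G_{\cS\cT}$.
\end{lma}

\begin{proof}
(a) Let $A=\im\delta_0^*=\im h$. Since $G=(I+h\delta_1)^{-1}h$, we have
$\im G=A$ and $\ker G=\ker h=\ker\delta_0^*\supset A$. On $A$ we have
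$h\delta=I+h\delta_1$, and hence $G\delta=I$. It follows that $G^2=0$ and
$G\delta G=G$. So $G\delta$ and $\delta G$ are projections onto $A$ and
$\delta A$ whose products vanish, and $\Pi$ is a projection with kernel
$A\oplus\delta A$. It commutes with $\delta$, and $G\Pi=0$. Therefore
$\delta_0^*\Pi=0$ and $L\Pi=0$.

From $G(I-\delta G)=0$ we get $\delta_0^*=\delta_0^*\delta G=LG$. Thus $L$ maps
$A$ onto $A$. As it commutes with $\delta$, it also maps $\delta A$ onto
$\delta A$, and so it is bijective on $\ker\Pi$. Finally, $L$ is triangular with
respect to the $K$-degree, and its diagonal part is the Laplacian of
$(C,\delta_0)$. By \eqref{tor} it is invertible on $C_k$ for $k>\ell$.

(b) Let $\gamma=\Pi\xi_a$. By (a), $h\gamma=0$ and $h\delta\gamma=0$, so that
\[
(I+h\delta_1)\gamma=(I-h\delta_0-\delta_0h)\gamma .
\]
The right hand side is the orthogonal projection of $\gamma$ onto the harmonic
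chains in $C_\ell$. These have their $K$-degrees in $\A_K$. Now
$\gamma\in C_{\le a}$, and $a$ is the only element of $\A_K$ that is at most
$a$. The part of $\gamma$ of $K$-degree $a$ is $I-h\delta_0-\delta_0h$ applied
to the corresponding part of $\xi_a$, which is $\eta_a$. Hence
$(I+h\delta_1)\gamma=\eta_a$.

(c) By Berg's formula, \cite{B}, the Moore-Penrose inverse of a matrix is the
average of the inverses of its maximal invertible submatrices, padded with zeros
and weighted by the squared moduli of their determinants. In the orthonormal
basis $|w^{\alpha_\tau}|\tau$ this says that
$h=\sum\kappa_{\cS\cT}h_{\cS\cT}$, where $h_{\cS\cT}$ is the padded inverse of
$(\delta_0)_{\cS\cT}$. Since $\delta_0$ is block diagonal with respect to the
$K$-degree, choosing $(\cS,\cT)$ with probability $\kappa_{\cS\cT}$ amounts to
making independent choices in the blocks. When $(h\delta_1)^jh$ is expanded in
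blocks, the factors $h$ in each term belong to different blocks, because
$\delta_1$ strictly lowers the $K$-degree. Hence
$G=\sum\kappa_{\cS\cT}\sum_j(-h_{\cS\cT}\delta_1)^jh_{\cS\cT}$. The inner sum is
the Neumann series for $G_{\cS\cT}$.
\end{proof}

\section{Artinian monomial ideals}\label{artinian}

We first state our analytic result, in a generality that will also cover the
later sections. Let $(E,f)$ be any Hermitian resolution on an open set
$W\subset\C^n$, and let $V=W\cap\{\zeta=0\}$. Assume that
\begin{equation}\label{rank}
\dim H_k(E|_x)\text{ is independent of }x\in V,\text{ and is $0$ for }k>\ell .
\end{equation}
Let $f^*$ be the pointwise adjoint of $f$, and let $\Delta=ff^*+f^*f$. Given
$x\in V$, choose $r>0$ smaller than the positive eigenvalues of $\Delta(x)$, and
define near $x$
\begin{equation}\label{riesz}
P=\frac1{2\pi i}\int_{|\lambda|=r}(\lambda-\Delta)^{-1}\,d\lambda .
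\end{equation}
By \eqref{rank} these germs fit together to a smooth projection on a
neighborhood of $V$. On $V$ it is the orthogonal projection onto $\ker\Delta$.
Since $\Delta$ commutes with $f$, so does $P$. For $k>\ell$, near $V$, the map
$\Delta$ is invertible on $E_k$ and $P$ vanishes on $E_k$. In particular
\begin{equation}\label{Pf}
Pf_{\ell+1}=0 .
\end{equation}

\begin{prop}\label{key}
Assume \eqref{rank}, and let $T=\1_VR$.

\textup{(a)} We have $T_k=0$ for $k<\ell$, $T_\ell=PT_\ell$, and
\begin{equation}\label{recursion}
T_{k+1}=\Delta^{-1}f^*\dbar T_k,\qquad k\ge\ell .
\end{equation}

\textup{(b)} Let $\Phi$ be a holomorphic morphism from the Koszul complex of
$(z_i^{b_i})_{i\in K}$, $b\ge\1$, to $E$, and let $\phi=\Phi(1)$. Then
$\mu^b\Phi(\varepsilon_K)-\phi T_\ell=f_{\ell+1}N$ for some current $N$ with
support on $V$, and
\[
\phi\,T_\ell=\mu^b\,P\Phi(\varepsilon_K).
\]
\end{prop}

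We postpone the proof to Section~\ref{proofof}.

For a graded resolution, \eqref{rank} holds with $W=W_K$ and $V=O_K$, by
\eqref{tor}. To pass from chains to currents, let
$\omega=\sum\omega_\tau\otimes\tau$ be a smooth $C$-valued form in the variables
$w$, and define on $W_K$
\[
\Lambda\omega=\sum_\tau\mu^{\alpha_\tau}\wedge
\frac{\omega_\tau}{w^{\alpha_\tau}}\,e_\tau .
\]
We use the same sign rule for $C$ as for $E$. For instance,
$G(\omega_\tau\otimes\tau)=(-1)^{\deg\omega_\tau}\omega_\tau\otimes G\tau$.

\begin{lma}\label{dictionary}
For the trivial metric we have $P\Lambda=\Lambda\Pi$. If $\omega$ takes values
in $C_k$ and $k\ge\ell$, then
$\Delta^{-1}f^*\dbar\Lambda\omega=\Lambda G\dbar\omega$.
\end{lma}

\begin{proof}
We claim that
\[
\dbar\Lambda=(-1)^\ell\Lambda\dbar,\qquad
f\Lambda=(-1)^\ell\Lambda\delta,\qquad
f^*\Lambda=(-1)^\ell\Lambda\delta_0^* .
\]
The first identity is clear, and the second follows from
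$\zeta^{b-b'}\mu^b=\mu^{b'}$. For the third, note that
$f^*e_{\tau'}=\sum_\tau\overline{s(\tau',\tau)}\,
\bar z^{\alpha_\tau-\alpha_{\tau'}}e_\tau$. Since $\bar z_i\mu^b=0$ for
$i\in K$, only the $\tau$ with the same $K$-degree as $\tau'$ contribute. For
these,
\[
\bar w^{\alpha_\tau-\alpha_{\tau'}}w^{-\alpha_{\tau'}}
=\frac{|\tau'|^2}{|\tau|^2}\,w^{-\alpha_\tau},
\]
and $\overline{s(\tau',\tau)}\,|\tau'|^2/|\tau|^2$ is the coefficient of $\tau$
in $\delta_0^*\tau'$. This proves the claim.

It follows that $\Delta\Lambda=\Lambda L$. By triangularity $L$ has the same
eigenvalues as $\Delta(0,w)$, so
$(\lambda-\Delta)^{-1}\Lambda=\Lambda(\lambda-L)^{-1}$ on the circle in
\eqref{riesz}. Integrating and using Lemma~\ref{linalg}(a) we get
$P\Lambda=\Lambda\Pi$. In the same way
$\Delta^{-1}f^*\dbar\Lambda\omega=\Lambda L^{-1}\delta_0^*\dbar\omega
=\Lambda G\dbar\omega$.
\end{proof}

Now let $M$ be Artinian and $K=\{1,\dots,n\}$. There are no variables $w$, and
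the basis of $C$ is orthonormal. Let $D\subset C$ be spanned by the $\tau$ for
which $\alpha_\tau$ has a zero entry. It is preserved by $\delta$ and $G$, and
$\Lambda D=0$. Choose $b$ so that $z_i^{b_i}\in M$ for all $i$, and let $\xi$ be
a Koszul chain of type $(0,b)$. Then $\delta\xi\in D$. One can think of $\xi$ as
a simplex spanned by the pure powers in $M$, with its boundary in $D$.

\begin{thm}\label{artin}
Let $R$ be the residue current of a graded resolution of an Artinian monomial
ideal, with the trivial metric. There is a unique chain $c=\sum c_\tau\tau$ in
$C_n$, involving only $\tau$ with $\alpha_\tau\ge\1$, such that
\begin{equation}\label{char}
c-\xi\in D+\delta C_{n+1}\qquad\text{and}\qquad c\perp\delta_0C_{n+1}.
\end{equation}
We have
\[
R=\sum_{\tau\in X_n}c_\tau\,
\dbar\Big[\frac1{z_n^{\alpha_{\tau,n}}}\Big]\wedge\dots\wedge
\dbar\Big[\frac1{z_1^{\alpha_{\tau,1}}}\Big]\,e_\tau ,
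\]
and $c\equiv\sum\kappa_{\cS\cT}\,(\xi-\delta G_{\cS\cT}\xi)$ modulo $D$, where
$\cS\subset X_n$ and $\cT\subset X_{n+1}$.
\end{thm}

\begin{proof}
The current $R$ has support at the origin, so $R=\1_{\{0\}}R=R_n$. For the
morphism \eqref{Phi} we have $\Phi(1)=1$ and
$\mu^b\Phi(\varepsilon_K)=\Lambda\xi$. Proposition~\ref{key}(b) and
Lemma~\ref{dictionary} give $R=\Lambda\Pi\xi$. Let $c$ be obtained from $\Pi\xi$
by deleting the terms in $D$. Then $R=\Lambda c$. Since $G\delta\xi\in D$, we
have $c\equiv\xi-\delta G\xi$ modulo $D$. This gives the first condition in
\eqref{char} and, by Lemma~\ref{linalg}(c), the last statement of the theorem.
The second condition holds since $\delta_0^*\Pi=0$ and $\delta_0^*$ preserves
degrees.

Let $d$ be the difference of two solutions, and write $d\equiv\delta y$ modulo
$D$. Since $\delta_0^*d=0$ we have $Gd=0$, so $G\delta y\in D$. Also
$\Pi\delta y=\delta\Pi y=0$. Hence $\delta y=\delta G\delta y\in D$, and so
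$d=0$.
\end{proof}

The chain $\xi-\delta G_{\cS\cT}\xi$ is homologous to $\xi$ and avoids the cells
in $\cS$. Thus $c$ is an average of such chains, weighted by squares of minors.
For a cellular resolution the $c_\tau$ are rational.

\begin{remark}
Suppose that the cell complex subdivides the simplex with vertices $z_i^{b_i}$,
and that the label of each cell divides the label of every face of the simplex
that contains it. Then one can take for $\xi(I)$ the sum of the cells of top
dimension in the face $I$, coherently oriented. Since $C_{n+1}=0$, we get
$R=\Lambda\xi$. This is Theorem~5.1 in \cite{LW}.
\end{remark}

\begin{ex}\label{taylor}
Consider the Taylor resolution of $M=(x^2,xy,y^2,yz,z^2)$, with the generators
numbered in this order. In \cite[Example~2]{W} it is shown that $c_{234}$ and at
least one of $c_{125}$ and $c_{145}$ are nonzero, while nothing could be said
about $c_{124}$ and $c_{245}$. We claim that
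\[
c=[234]+\tfrac12\big([125]+[245]+[124]+[145]\big).
\]
Take $\xi=[135]$. The chains $[234]+[125]+[245]$ and $[234]+[124]+[145]$ differ
by $\delta[1245]$. Both have the same boundary as $\xi+[123]+[345]$, and
$[123],[345]\in D$. Since the Taylor complex $C$ is exact, the first condition
in \eqref{char} holds. The only tetrahedron that has the same label as one of
the five triangles is $[1245]$, and $\delta_0[1245]=[125]-[145]$ is orthogonal
to $c$. This proves the claim.

So all five entries are nonzero. The entries for $[124]$ and $[245]$ have
annihilators $(x^2,y,z)$ and $(x,y,z^2)$, which are not irreducible components
of $M$. Hence the irreducible decomposition given by the entries of $R$ can be
redundant, in contrast to the generic case.
\end{ex}

\section{Proof of Proposition~\ref{key}}\label{proofof}

We start with (a). Outside $Z$ the form $u$ takes values in
$\im\sigma=\im f^*$, so $f^*u=0$. By \eqref{defR} this implies that $f^*R=0$.
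The operator $\Theta=\dbar\circ f^*+f^*\circ\dbar$ contains no derivatives; it
is multiplication by a smooth endomorphism-valued $(0,1)$-form. Since
$fR=\dbar R$, we get
\[
\Delta R=f^*fR=f^*\dbar R=\Theta R .
\]
The equations $f^*R=0$ and $\Delta R=\Theta R$ involve only multiplication by
smooth forms. By (P1) they hold with $T=\1_VR$ in place of $R$. Consequently
$\Delta T=\Theta T=f^*\dbar T$, that is,
\begin{equation}\label{laplace}
\Delta T_{k+1}=f^*\dbar T_k\quad\text{for all }k .
\end{equation}
By (P3), $T_k=0$ for $k<\ell$. So \eqref{laplace} gives $\Delta T_\ell=0$, and
therefore
\[
(\Delta+P)(I-P)T_\ell=(I-P)\Delta T_\ell=0 .
\]
As $\Delta+P$ is invertible near $V$, it follows that $T_\ell=PT_\ell$. For
$k\ge\ell$ the map $\Delta$ is invertible on $E_{k+1}$ near $V$, and
\eqref{recursion} follows from \eqref{laplace}.

For (b) we argue as in the proof of the comparison formula in \cite{L}, keeping
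track of supports. Let $v$ be the current $U$ of the Koszul complex, applied to
$1$. It is smooth outside $V$, its component of homological degree $k$ has
bidegree $(0,k-1)$, and $\nabla v=1-\mu^b\varepsilon_K$. By (P4) there is a
pseudomeromorphic current $Q$ on $W$ that equals $U\Phi v$ outside $V$, and
whose component in $E_k$ has bidegree $(0,k-2)$. The form $\Phi v$ takes values
in $\bigoplus_{k\ge1}E_k$, where $R$ vanishes. Hence, outside $V$,
\[
\nabla Q=(I-R)\Phi v-U\Phi\nabla v=\Phi v-U\phi .
\]
Thus the pseudomeromorphic current $N'=\nabla Q-\Phi v+U\phi$ has support on
$V$. Its component $N'_k$ in $E_k$ has bidegree $(0,k-1)$, so $N'_k=0$ for
$k\le\ell$ by (P3). Moreover
\[
\nabla N'=-\big(\phi-\mu^b\Phi(\varepsilon_K)\big)+(\phi-\phi R)
=\mu^b\Phi(\varepsilon_K)-\phi R .
\]
The component of this identity in $E_\ell$ reads
$f_{\ell+1}N'_{\ell+1}=\mu^b\Phi(\varepsilon_K)-\phi R_\ell$. Restricting to $V$
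we get the first statement in (b), with $N=N'_{\ell+1}$. The second follows by
applying $P$ and using \eqref{Pf} and (a). This completes the proof.

\section{General monomial ideals}\label{general}

Let $M$ be any monomial ideal, with a graded resolution. The sets $O_K$ and the
torus $(\C^*)^n$ partition $\C^n$, and $R$ vanishes on the torus. Hence
\[
R=\sum_KR^K,\qquad R^K=\1_{O_K}R .
\]
On $W_K$ the current $R^K$ is the current $T$ of Proposition~\ref{key}. By (P1)
it is recovered on $\C^n$ as
\begin{equation}\label{pv}
R^K=\lim_{\epsilon\to0}\chi\big(|w^{\1}|^2/\epsilon\big)\,T .
\end{equation}
If $\A_K=\emptyset$, then $P$ vanishes on $E_\ell$, and $R^K=0$ by
Proposition~\ref{key}(a). In \cite{AW2}, $R^{\p}$ is defined as the restriction
of $R$ to the variety of $\p$ with the varieties of all larger associated primes
removed. It follows that $R^{\p_K}=R^K$ for $\p_K\in\Ass S/M$.

When $\p_K$ is an embedded prime, $M_K$ does not contain a power of every
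variable, and Proposition~\ref{key}(b) cannot be used with $\phi=1$. We use the
torus action instead. For $\theta\in\C^n$ with all $|\theta_i|=1$, let
$\theta^*$ denote pullback by $z\mapsto(\theta_iz_i)$, and let
\[
\rho_\theta\Big(\sum g_\tau e_\tau\Big)
=\sum\theta^{\alpha_\tau}(\theta^*g_\tau)\,e_\tau .
\]
This action commutes with $f$. We say that a metric on $E$ is \emph{invariant}
if $|\rho_\theta g|=\theta^*|g|$ for all $\theta$ and all sections $g$. The
trivial metric is invariant.

\begin{prop}\label{invariant}
For any graded resolution and any invariant metric we have, on $W_K$,
\[
R^K_\ell=P\Lambda\sum_{a\in\A_K}\xi_a,\qquad
R^K=\sum_{j\ge0}(\Delta^{-1}f^*\dbar)^jR^K_\ell .
\]
\end{prop}

\begin{proof}
The second formula is Proposition~\ref{key}(a). For the first, let $\Phi^a$ be
the morphism \eqref{Phi} that belongs to $\xi_a$, and let
$\Xi_a=\Phi^a(\varepsilon_K)$. Then $\Lambda\xi_a=\mu^a\,\Xi_a$. At each point
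$x\in O_K$ the $\Xi_a(x)$ are cycles whose classes form a basis of
$H_\ell(E|_x)$. Hence the sections $P\Xi_a$ form a smooth frame for $PE_\ell$
near $O_K$. Since $T_\ell=PT_\ell$, we can write
\[
T_\ell=\sum_{a\in\A_K}\nu_a\,P\Xi_a
\]
with unique scalar currents $\nu_a$. These are pseudomeromorphic, of bidegree
$(0,\ell)$, and supported on $O_K$.

Let $\theta$ satisfy $\theta_i=1$ for $i\notin K$. Since the metric is
invariant, $\rho_\theta$ commutes with $\sigma$ and $P$. Taking for $F$ in
\eqref{defR} the monomial generators of $M$, we see that $\rho_\theta T=T$. By
\eqref{Phi}, $\rho_\theta\Xi_a=\theta^a\Xi_a$. It follows that
$\theta^*\nu_a=\theta^{-a}\nu_a$. So the expansion \eqref{expansion} of $\nu_a$
has only one term, $\nu_a=g_a(w)\mu^a$.

If $a'\in\A_K$ and $a'\neq a$, then $a'_i<a_i$ for some $i$, and so
$\zeta^{a-\1}\mu^{a'}=0$. Therefore
$\zeta^{a-\1}T_\ell=g_a\,\mu^{\1}P\Xi_a$. On the other hand,
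Proposition~\ref{key}(b), applied to $\Phi^a$, gives
$\zeta^{a-\1}T_\ell=\mu^{\1}P\Xi_a$. Hence $g_a=1$.
\end{proof}

We can now prove our main result. Recall that $\delta_1$, $h$, $G$ and $\eta_a$
depend on $K$, and that the last three are functions of $w$.

\begin{thm}\label{main}
Let $M\subset S$ be a proper nonzero monomial ideal, and let $R$ be the residue
current of a graded resolution of $S/M$, with the trivial metric. For
$\p_K\in\Ass S/M$ let
\[
\gamma_K=\sum_{a\in\A_K}\sum_{j\ge0}(-h\delta_1)^j\eta_a,\qquad
\omega_K=\sum_{j\ge0}(G\dbar)^j\gamma_K=\sum_\tau\omega_{K,\tau}\otimes\tau .
\]
Then $R=\sum R^{\p_K}$, and if $K=\{k_1<\dots<k_\ell\}$,
\begin{equation}\label{formula}
R^{\p_K}=\sum_\tau
\dbar\Big[\frac1{z_{k_\ell}^{\alpha_{\tau,k_\ell}}}\Big]\wedge\dots\wedge
\dbar\Big[\frac1{z_{k_1}^{\alpha_{\tau,k_1}}}\Big]\wedge
\Big[\frac{\omega_{K,\tau}}{w^{\alpha_\tau}}\Big]\,e_\tau .
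\end{equation}
The sum is over the $\tau$ with $\alpha_{\tau,i}\ge1$ for all $i\in K$, and the
last bracket is the principal value
$\lim\chi(|w^{\1}|^2/\epsilon)\,\omega_{K,\tau}/w^{\alpha_\tau}$. The entry of
such a $\tau$ is nonzero if and only if $\omega_{K,\tau}\not\equiv0$.
\end{thm}

\begin{proof}
By Proposition~\ref{invariant}, Lemma~\ref{dictionary} and
Lemma~\ref{linalg}(b), on $W_K$ we have
\[
R^K_\ell=\Lambda\Pi\sum_a\xi_a=\Lambda\gamma_K .
\]
The second part of Lemma~\ref{dictionary} then gives $R^K=\Lambda\omega_K$ on
$W_K$. The existence of the principal values and formula \eqref{formula} follow
from \eqref{pv}. The last statement holds since $\omega_{K,\tau}$ is smooth on
$O_K$.
\end{proof}

Since $\gamma_K=(I-\delta G-G\delta)\sum\xi_a$, Lemma~\ref{linalg}(c) expresses
everything in \eqref{formula} through minors of $\delta$. For a cellular
resolution the coefficients of $\gamma_K$ are rational functions of the
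$|z_i|^2$, $i\notin K$, with rational coefficients, and deciding which entries
of $R$ vanish is a finite computation. The unknown functions $C_{(K,\tau)}$ in
\cite[Proposition~5.1]{W} are $\pm\gamma_{K,\tau}/w^{\alpha_\tau}$, where the
sign accounts for the order of the factors.

Although individual entries may be redundant, as in Example~\ref{taylor}, the
primary decomposition is always the same.

\begin{cor}\label{primary}
For every graded resolution of $S/M$ and every invariant metric, the
annihilator of $R^{\p_K}$ in $S$ is $\bigcap_{a\in\A_K}\m^a$, the intersection
of the $\p_K$-primary irreducible components of $M$.
\end{cor}

\begin{proof}
By \eqref{recursion} and \eqref{pv}, a polynomial annihilates $R^K$ if and only
if it annihilates $T_\ell=\sum\mu^aP\Xi_a$ on $W_K$. The sections $P\Xi_a$ are
pointwise linearly independent, and the annihilator of $\mu^a$ on $W_K$ is
$\m^a$.
\end{proof}

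Let us see what the theorem says in the situation of \cite[Theorem~5.3]{W}. The
ideal $M$ is \emph{generic}, \cite{BPS,MSY}, if the following holds. Whenever
two minimal generators have the same positive degree in some variable, and $m$
is their least common multiple, there is a third generator that divides $m/z_j$
for every $z_j$ that divides $m$.

\begin{cor}\label{generic}
Let $M$ be generic, and let $R$ be the residue current of a cellular resolution
with the trivial metric. For each $a\in\A_K$ and $i\in K$ there is exactly one
minimal generator $v_i$ that has $K$-degree at most $a$ and degree $a_i$ in
$z_i$. These generators span a simplex $\tau(a)=[v_{k_1},\dots,v_{k_\ell}]$ of
the cell complex, and with this orientation
\[
R=\sum_K\sum_{a\in\A_K}\mu_K^a\,
\Big[\frac1{w^{\alpha_{\tau(a)}}}\Big]\,e_{\tau(a)} .
\]
\end{cor}

\begin{proof}
Since $\zeta^{a-\1}\notin M_K$, every generator of $K$-degree at most $a$ has
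degree $a_i$ in $z_i$ for some $i\in K$. Two such generators cannot share the
same $i$, for then genericity would give a generator of $K$-degree at most
$a-\1$. Since $z_i\zeta^{a-\1}\in M_K$, there is for each $i\in K$ a generator
$v_i$ for which $i$ is the only such index. So the subcomplex with chain complex
$C_{\le a}$ has exactly the $\ell$ vertices $v_i$. It has a face of dimension
$\ell-1$, because $\xi_a\neq0$, and hence it is a simplex. We can thus take
$\xi_a=\tau(a)$. As $C_{\le a}\cap C_\ell$ is spanned by $\tau(a)$ and
$C_{\le a}\cap C_{\ell+1}=0$, we get $\Pi\xi_a=\eta_a=\tau(a)$. Then $\gamma_K$
is constant, and $\omega_K=\gamma_K$.
\end{proof}

In particular, $R^{\p_K}$ has no components of degree greater than $|K|$ in the
generic case, so the factor $\beta$ in \cite{W} acts trivially. For other ideals
such components do occur.

\begin{ex}\label{embedded}
Let $M=(z_1^2,z_1z_2,z_1z_3)$, with its Taylor resolution, which is minimal. The
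associated primes are $(z_1)$ and $\m=(z_1,z_2,z_3)$. For $K=\{1,2,3\}$ we have
$\A_K=\{(2,1,1)\}$ and $\gamma_K=[123]$, so
\[
R^{\m}=\mu^{(2,1,1)}e_{123}.
\]
For $K=\{1\}$ we have $\A_K=\{1\}$, and the cells of $K$-degree $1$ are $[2]$,
$[3]$ and $[23]$. With $t=|z_2|^2/(|z_2|^2+|z_3|^2)$ we get
$\gamma_K=t[2]+(1-t)[3]$ and $G\dbar\gamma_K=\dbar t\otimes[23]$. Hence
\[
R^{(z_1)}=\dbar\Big[\frac1{z_1}\Big]\wedge
\Big[\frac{\bar z_2e_2+\bar z_3e_3}{|z_2|^2+|z_3|^2}+B\,e_{23}\Big],
\]
where
\[
B=\frac{\dbar t}{z_2z_3}
=\frac{\bar z_3\,d\bar z_2-\bar z_2\,d\bar z_3}{(|z_2|^2+|z_3|^2)^2}
\]
is the Bochner-Martinelli form.
\end{ex}

\section{Arbitrary metrics}\label{metrics}

Let $E$ be a graded resolution of $S/M$ with the trivial metric, and let
$\widetilde E$ be any Hermitian resolution of the ideal sheaf $M\Ok$. Objects
that belong to $\widetilde E$ are marked with a tilde. The homology of the
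fibers does not depend on the resolution, so \eqref{rank} holds for
$\widetilde E$ along each $O_K$. Thus $\widetilde R^K$ vanishes unless $\p_K$ is
associated, and it is determined by $\widetilde R^K_\ell$ through
\eqref{recursion} and \eqref{pv}. Near each point there is a morphism
$\Psi\colon E\to\widetilde E$ that is the identity in degree $0$.

\begin{prop}\label{anymetric}
Let $x\in O_K$, and let $\phi\in\Ok_x$ satisfy $\phi\,\p_K^j\subset M\Ok_x$ for
some $j\ge1$. Then, near $x$,
\[
\phi\,\widetilde R^K_\ell=\phi\,\widetilde P\Psi\Lambda\gamma_K .
\]
If $\p_K$ is a minimal prime of $M$, one can take $\phi=1$. In particular this
determines $\widetilde R$ when $M$ has no embedded primes.
\end{prop}

\begin{proof}
Since $E$ is a resolution, there is near $x$ a morphism $\Phi$ from the Koszul
complex of $(z_i^j)_{i\in K}$ to $E$ with $\Phi(1)=\phi$. Let $b=j\1$. We apply
Proposition~\ref{key}(b) first to $\Psi\Phi$ and then to $\Phi$, and get
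\[
\phi\,\widetilde R^K_\ell=\widetilde P\Psi\big(\mu^b\Phi(\varepsilon_K)\big)
=\widetilde P\Psi\big(\phi\,\Lambda\gamma_K+f_{\ell+1}N\big).
\]
The last term vanishes by \eqref{Pf}, since $\Psi f=\tilde f\Psi$.
\end{proof}

At an embedded prime, Proposition~\ref{anymetric} describes only a part of
$\widetilde R^K$. It was observed in \cite{AW2} that the primary component at
such a prime depends on the metric. The next example shows that the dependence
need not be algebraic.

\begin{ex}\label{log}
Take the resolution of $M=(z_1^2,z_1z_2,z_1z_3)$ from Example~\ref{embedded}.
Let $y_1=e_{23}$, $y_2=-e_{13}$ and $y_3=e_{12}$, so that
$fe_{123}=\sum z_iy_i$. We change the metric on $E_2$ by declaring
$y_1,\ y_2-y_1,\ y_3$ to be orthonormal. Equivalently, we use the trivial metric
for another basis, in which the matrices of $f$ still have entries in $\Z[z]$.
We claim that
\begin{equation}\label{log2}
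\widetilde R^{\m}=\big(\mu^{(2,1,1)}-(1-\log2)\,\mu^{(1,2,1)}\big)\,e_{123}.
\end{equation}
Consequently
\[
\ann\widetilde R^{\m}=\big(z_1^2,\ z_2+(1-\log2)z_1,\ z_3\big),
\]
and this ideal is not defined over the algebraic numbers.

Let $u_k$ be the component of $u$ from $E_0$ to $E_k$. Outside $Z$, $u_1$ is the
minimal solution of $fu_1=1$, and $u_k$ is the minimal solution of
$fu_k=\dbar u_{k-1}$. Therefore $\tilde u_1=u_1$ and $\tilde u_2=u_2-fq$, where
$q=\tilde\sigma_3u_2$. Since $f_3$ is injective, $\tilde u_3=u_3+\dbar q$. By
\eqref{defR} and (P4),
\[
\widetilde R_3=R_3+\dbar Q,\qquad
Q=-\lim\dbar\chi(|F|^2/\epsilon)\wedge q,
\]
where $Q$ is pseudomeromorphic of bidegree $(0,2)$. Outside the origin
$\tilde\sigma_3$ is smooth and $Q=\tilde\sigma_3R_2$. We have
\[
\tilde\sigma_3y_1=\frac{\bar z_1+\bar z_2}{|z_1+z_2|^2+|z_2|^2+|z_3|^2}\,e_{123},
\]
and $\dbar[1/z_1]$ is annihilated by both $z_1$ and $\bar z_1$. So, by
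Example~\ref{embedded}, outside the origin
\[
Q=\dbar\Big[\frac1{z_1}\Big]\wedge gB\,e_{123},\qquad
g=\frac{\bar z_2}{2|z_2|^2+|z_3|^2}.
\]
By (P3), $\1_{\{0\}}Q=0$. With $w=(z_2,z_3)$ it follows from (P1) that
\[
\1_{\{0\}}\dbar Q=\lim\dbar\chi(|z|^2/\epsilon)\wedge Q
=-\lim\dbar\Big[\frac1{z_1}\Big]\wedge
\dbar\chi(|w|^2/\epsilon)\wedge gB\,e_{123}.
\]
A rotation by $\theta$ multiplies the coefficient of $e_{123}$ by
$\theta^{-(1,2,1)}$. By \eqref{expansion} this coefficient is a constant times
$\mu^{(1,2,1)}$, and we find the constant by multiplying by $z_2$.

Note that $z_2g=t/(1+t)$, and that
\[
B\wedge dz_2\wedge dz_3=dt\wedge\frac{dz_2}{z_2}\wedge\frac{dz_3}{z_3}.
\]
Thus the factor $z_2g$ changes the integral of this form over a sphere centered
at the origin by the factor $\int_0^1t(1+t)^{-1}dt=1-\log2$. Since
$\lim\dbar\chi(|w|^2/\epsilon)\wedge B=\dbar[1/z_3]\wedge\dbar[1/z_2]$, the
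constant is $-(1-\log2)$. This proves \eqref{log2}.
\end{ex}

\begin{remark}
The same computation shows that the rationality in Theorem~\ref{main} does not
extend from monomial ideals to $\Z^n$-graded modules. Take the direct sum of the
resolution in Example~\ref{log} and a second copy of it, marked by primes and
shifted so that $y_2'$ has the same multidegree as $y_1$. Replace the basis
vector $y_2'$ by the homogeneous vector $y_2'-y_1$, and use the trivial metric
for the new basis. On $\{z_1=0\}$ we then have
$\tilde\sigma_3y_1=g\,e'_{123}$. Hence the entry of $\widetilde R^\m$ from
$e_\emptyset$ to $e'_{123}$ is $-(1-\log2)\,\mu^{(1,2,1)}$.
\end{remark}

\end{document}
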